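\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Lef}{\mathbb L}
\newcommand{\MT}{\mathcal{MT}}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Or}{\mathcal O}
\newcommand{\Pe}{\mathcal P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sv}{\mathbf s}
\newcommand{\per}{\mathrm{per}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ii}{\mathrm i}
\newcommand{\FL}{F\!L}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title[Lauricella functions and homotheties]{Lauricella hypergeometric functions, homotheties, and a short proof of their motivic coaction formula}
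\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown and Dupont lifted the Taylor expansion of the matrix of Lauricella integrals to motivic periods. They showed that the motivic coaction on this lift is a matrix product, and that its single-valued periods are the Taylor coefficients of a matrix of integrals over the complex plane. We give a short proof of all these statements. The fundamental group of the punctured line acts on an affine space, with the loop around each puncture acting by a homothety, and the rows of the Lauricella matrix are the centres of these homotheties. Since a homothety fixes its centre, no divergent integral has to be renormalised. Since conjugating a homothety only moves its centre, the coaction formula follows in a few lines. The single-valued statement is then deduced from the coaction formula by one application of Stokes' theorem in the plane.
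\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K\subset\C$ and a set $\Sigma=\{\sigma_0,\ldots,\sigma_n\}$ of $n+1$ elements of $K$ with $\sigma_0=0$. For $s=(s_0,\ldots,s_n)\in\C^{n+1}$ put
$$u=x^{s_0}\prod_{k=1}^n(1-x\sigma_k^{-1})^{s_k}\qquad\hbox{and}\qquad \omega_k=\frac{dx}{x-\sigma_k}\quad(0\leq k\leq n)\ .$$
Given paths $\gamma_i$ from $0$ to $\sigma_i$, the Lauricella matrix and its single-valued counterpart are the $n\times n$ matrices with entries
\begin{align}
(L_\Sigma)_{ij}&=-s_j\int_{\gamma_i}u\,\omega_j\ ,\label{eq:L}\\
(L^{\sv}_\Sigma)_{ij}&=\frac{s_j}{2\pi\ii}\iint_{\C}|z|^{2s_0}\prod_{k=1}^n|1-z\sigma_k^{-1}|^{2s_k}\ (\overline{\omega_i}-\overline{\omega_0})\wedge\omega_j\ .\label{eq:Lsv}
\end{align}
They converge and are holomorphic in $s$ on the convex domain
\begin{equation}\label{eq:domain}
\mathcal D=\{\Real s_k>0\hbox{ for all }k\ ,\ \ \Real(s_0+\cdots+s_n)<1/2\}\ ,
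\end{equation}
which has the origin on its boundary.

In \cite{BD23}, Brown and Dupont describe the behaviour of these matrices at the origin in terms of the motivic fundamental groupoid of $\mathbb A^1\setminus\Sigma$. Their results account for a coaction on hypergeometric functions that had been observed in the study of Feynman integrals \cite{ABD20}. The purpose of this note is to prove their two main theorems by a much shorter route.

\subsection{Contents}

A power series $F$ in non-commuting variables $e_0,\ldots,e_n$ can be written uniquely as
$$F=F_\varnothing+F_0e_0+\cdots+F_ne_n\ ,$$
with $F_\varnothing$ a constant. We write $F^{\ab}$ for the image of $F$ under $e_k\mapsto s_k$, where the $s_k$ commute, and $F_j^{\ab}$ for $(F_j)^{\ab}$. Let $\ZZ^{i,\mm}$ and $\ZZ^{i,\varpi}$ be the generating series of the motivic and the de Rham iterated integrals from $0$ to $\sigma_i$; their definitions are recalled in \S\ref{sec:notations}. Following \cite{BD23}, set
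\begin{equation}\label{eq:FL}
(\FL^\bullet_\Sigma)_{ij}=\mathbf 1_{i=j}\,(\ZZ^{i,\bullet})^{\ab}-s_j\,(\ZZ^{i,\bullet})^{\ab}_j\qquad\quad(1\leq i,j\leq n\ ,\ \ \bullet\in\{\mm,\varpi\})\ .
\end{equation}
The next two statements are Theorems 1.1 and 1.2 of \cite{BD23}.

\begin{thm}\label{thm:periods}
The matrices $L_\Sigma$ and $L^{\sv}_\Sigma$ continue holomorphically to a neighbourhood of $s=0$. Their Taylor series at that point are
$$(i)\quad L_\Sigma=\per(\FL_\Sigma^{\mm})\ ,\qquad\qquad (ii)\quad L_\Sigma^{\sv}=\sv(\FL_\Sigma^{\varpi})\ ,$$
where the period map $\per$ and the single-valued period map $\sv$ are applied to each coefficient.
\end{thm}

\begin{thm}\label{thm:coaction}
Let $\Lef^\varpi$ be the de Rham Lefschetz period. Let $\Delta_{\mathrm{nor}}$ act on coefficients by the motivic coaction, and on the variables by $s_k\mapsto s_k\,(1\otimes\Lef^\varpi)^{-1}$. Then
$$\Delta_{\mathrm{nor}}\,\FL^{\mm}_\Sigma(s)=\FL^{\mm}_\Sigma(s)\otimes\FL^{\varpi}_\Sigma\big((\Lef^\varpi)^{-1}s\big)\ ,$$
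where the right-hand side is a product of matrices.
\end{thm}

The proofs rest on one observation (\S\ref{sec:homotheties}). Let the letters $e_k$ act on a free module with basis $b_0,\ldots,b_n$ by
$$e_k\,b_l=s_k\,(b_l-b_k)\ .$$
On the affine span of the $b_l$, the series $\exp(e_k)$ is the homothety with centre $b_k$ and ratio $\exp(s_k)$. The $i$-th row of \eqref{eq:FL} turns out to be the list of coordinates of the point
$$\ZZ^{i,\bullet}\,b_i\ ,$$
which is the centre of the conjugate homothety $\ZZ^{i,\bullet}\exp(e_i)(\ZZ^{i,\bullet})^{-1}$. We use this in three steps.
\begin{enumerate}
\item The divergence of iterated integrals at $\sigma_i$ is an exponential in $e_i$, and $e_ib_i=0$. So this point is an ordinary limit, which is uniform in $s$. This gives Theorem \ref{thm:periods}\,$(i)$, in \S\ref{sec:periods}.
\item The motivic Galois group rescales and conjugates each $e_k$. Its effect is therefore to rescale $s$ and to replace the frame $b_0,\ldots,b_n$ by the frame of new centres. This gives Theorem \ref{thm:coaction}, in \S\ref{sec:coaction}.
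\item The map $\sv$ is a complex point of the motivic Galois group, so Theorem \ref{thm:coaction} computes $\sv(\FL_\Sigma^\varpi)$ in terms of $L_\Sigma$. Stokes' theorem identifies the answer with \eqref{eq:Lsv}. This gives Theorem \ref{thm:periods}\,$(ii)$, in \S\ref{sec:sv}.
\end{enumerate}

\subsection{Example}

Take $\Sigma=\{0,1\}$ and the straight path. The affine space is a line with two marked points, and $\ZZ^{1,\mm}$ is the motivic Drinfeld associator. The complex associator sends the point $1$ of this line to the point
$$L_{\{0,1\}}(s)=\frac{\Gamma(1+s_0)\,\Gamma(1+s_1)}{\Gamma(1+s_0+s_1)}\ ,$$
which is a form of Drinfeld's formula \cite{Dri90}. The identity behind step (1) is here the integration by parts
$$du-s_1\,u\,\frac{dx}{x-1}=s_0\,u\,\frac{dx}{x}\ ,$$
whose right-hand side stays integrable at $x=1$ when $s_1$ crosses $0$. Step (3) gives $L^{\sv}_{\{0,1\}}(s)=L_{\{0,1\}}(s)/L_{\{0,1\}}(-s)$, the classical evaluation of the complex beta integral.

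\subsection{Comments}

\subsubsection{Comparison with the original proof}
In \cite{BD23}, both integrals are first renormalised by counterterms (\S4 there). Part $(i)$ of Theorem \ref{thm:periods} is then obtained from a shuffle computation and from estimates on all Taylor coefficients (\S6). Part $(ii)$ uses Beilinson's cosimplicial model of the path torsor, the higher-dimensional integration theory of \cite{BD21}, and a regularised passage to tangential base points (\S7). None of these ingredients is needed here. Theorem \ref{thm:coaction} is derived in \S8 of \cite{BD23} by expanding Ihara's formula. We also start from Ihara's formula, which we rederive, but the expansion is replaced by Lemma \ref{lem:frame}.

We use no result of \cite{BD23}. On the motivic side we quote only the definitions and the basic properties of the fundamental groupoid listed in \S\ref{sec:notations}. The `global' coaction of \cite{BD23}, with which Theorem \ref{thm:coaction} is to be compared, is an instance of the comultiplication of matrix coefficients, and we have nothing to add to it.

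\subsubsection{Related work}
The tools have a long history. The module of \S\ref{sec:homotheties} is an infinitesimal version of the Magnus representation \cite{Mag39}, and the maps $F\mapsto F_j^{\ab}$ play the role of abelianised Fox derivatives \cite{Fox53}. Lemma \ref{lem:frame} is the analogue of the chain rule that underlies the $\ell$-adic cocycles of Ihara \cite{Iha86} and the Magnus--Gassner cocycles of \cite{KMT17}.

Euler-type integrals were expanded by means of matrix representations of the Knizhnik--Zamolodchikov connection in \cite{Ter02}. Their coactions and single-valued versions are studied from this angle in \cite{BMRS21,CDD26}, partly conjecturally, and \cite{FHK25} reformulates Ihara's formula in terms of zeta generators. The paper \cite{CDD26} also refers to work of Kamlesh on coactions of hypergeometric functions, whose method we have not compared with ours.

The idea of cancelling the monodromy of a holomorphic function against that of an antiholomorphic one is found in \cite{DF85,Bro04}. The evaluation of plane integrals by a single-valued primitive and Stokes' theorem is used for polylogarithms in \cite{Sch14,VZ18}, and the Galois-theoretic view of $\sv$ is that of \cite{Bro14,BD21}. The double copy identity of Proposition \ref{prop:doublecopy} appears in \cite[\S2]{BD23}, where it is proved with twisted cohomology but is not used to prove Theorem \ref{thm:periods}. What we contribute is the reading of \eqref{eq:FL} as a list of centres, and the resulting proofs.

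\subsubsection*{Convention}
A bar always means complex conjugation, and $\ii=\sqrt{-1}$. Elements of $\C^n$ are row vectors.

\section{Background on motivic periods and path torsors}\label{sec:notations}

\subsection{Tannakian}\label{subsec:tannakian}

References for this paragraph are \cite{DG05,Bro17} and \cite[\S2]{BD21}. Let $\MT(K)$ be the category of mixed Tate motives over $K$, with its canonical fibre functor $\varpi$ and its Betti fibre functor, both over $\Q$. Let $G=\mathrm{Aut}^\otimes(\varpi)$.

\begin{enumerate}
\item[(T1)] The ring $\Pe^\varpi=\Or(G)$ of de Rham periods is spanned by the functions $[V,f,v]^\varpi\colon g\mapsto f(gv)$, for $v\in\varpi(V)$ and $f\in\varpi(V)^\vee$. The invertible element $\Lef^\varpi$ is the character by which $G$ acts on $\varpi(\Q(-1))$.

\item[(T2)] The ring $\Pe^\mm$ of motivic periods is spanned by the matrix coefficients $[V,\gamma,v]^\mm$, where $\gamma$ lies in the dual of the Betti realisation of $V$. It has a period homomorphism $\per\colon\Pe^\mm\to\C$. The coaction $\Delta\colon\Pe^\mm\to\Pe^\mm\otimes\Pe^\varpi$ is given, for any basis $(v_\alpha)$ of $\varpi(V)$, by
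$$\Delta[V,\gamma,v]^\mm=\sum_\alpha\,[V,\gamma,v_\alpha]^\mm\otimes[V,v_\alpha^\vee,v]^\varpi\ .$$

\item[(T3)] The single-valued period homomorphism $\sv\colon\Pe^\varpi\to\C$ is the point of $G(\C)$ which acts on each $\varpi(V)\otimes\C$ by $\overline{\Pi}{}^{-1}\Pi$, where $\Pi$ is the period matrix of $V$ in rational bases. Taking $V=\Q(-1)$ gives $\sv(\Lef^\varpi)=-1$. The identity $\Pi=\overline\Pi\,(\overline{\Pi}{}^{-1}\Pi)$ says that the homomorphism
$$\mu\colon\Pe^\mm\otimes\Pe^\varpi\to\C\ ,\qquad \xi\otimes\eta\mapsto\overline{\per(\xi)}\;\sv(\eta)\ ,$$
satisfies $\mu\circ\Delta=\per$.
\end{enumerate}

\subsection{Geometric}\label{subsec:geometric}

Let $a_0$ be the tangent vector $1$ at $0$. For $1\leq i\leq n$, let $a_i$ be any non-zero $K$-rational tangent vector at $\sigma_i$, and let $\gamma_i$ be any smooth path in $\C\setminus\Sigma$ from $a_0$ to $a_i$. Thus $\gamma_i$ leaves $0$ with velocity $1$ and reaches $\sigma_i$ with velocity $-a_i$. In \cite{BD23} one has $a_i=-\sigma_i$, and $\gamma_i$ is subject to an admissibility condition; we need neither restriction. The branches of $\log x$ and $\log(1-x\sigma_k^{-1})$, and hence that of $u$, are continued along $\gamma_i$ from the principal branches near its starting point.

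For a commutative $\Q$-algebra $R$, write $A_R=R\langle\langle e_0,\ldots,e_n\rangle\rangle$. Deligne and Goncharov \cite[\S\S3--5]{DG05} construct ind-objects $\Or_{kl}$ of $\MT(K)$, for $0\leq k,l\leq n$, which are the affine rings of the motivic torsors of paths from $a_k$ to $a_l$ on $\mathbb A^1\setminus\Sigma$. They have the following properties.

\begin{enumerate}
\item[(G1)] The words in $e_0,\ldots,e_n$ form a basis of $\varpi(\Or_{kl})$, and the empty word comes from the unit $\Q(0)\to\Or_{kl}$. We identify $A_R$ with the $R$-linear dual of $\varpi(\Or_{kl})\otimes R$.

\item[(G2)] Composition of paths is given by morphisms $\Or_{km}\to\Or_{kl}\otimes\Or_{lm}$. The transpose of their $\varpi$-realisation is the multiplication of $A_R$.

\item[(G3)] Local monodromy at $\sigma_k$ gives a morphism $\Or_{kk}\to\Q(-1)$ whose $\varpi$-realisation is the linear form $e_k\in A_\Q$.

\item[(G4)] The periods of $\Or_{0i}$ along $\gamma_i$ are regularised iterated integrals. Explicitly, let $I(x)\in A_\C$ be the solution along $\gamma_i$ of
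\begin{equation}\label{eq:KZ}
dI=I\,\sum_{k=0}^n e_k\,\omega_k\ ,\qquad\quad \lim_{x\to0}\big(I(x)-\exp(e_0\log x)\big)=0\ .
\end{equation}
Then the generating series of these periods is
\begin{equation}\label{eq:Zlimit}
\ZZ^i=\lim_{x\to\sigma_i}\,I(x)\,\exp\Big(-e_i\log\frac{x-\sigma_i}{a_i}\Big)\ .
\end{equation}
Both limits are taken coefficient by coefficient.
\end{enumerate}

\begin{defn}
The motivic and de Rham associators are the following sums over all words $w$:
$$\ZZ^{i,\mm}=\sum_w\,[\Or_{0i},\gamma_i,w]^\mm\,w\ ,\qquad\qquad\ZZ^{i,\varpi}=\sum_w\,[\Or_{0i},1,w]^\varpi\,w\ .$$
In the second sum, $1\in A_\Q$ is viewed as a linear form by (G1).
\end{defn}

Both series have constant term $1$, and $\per(\ZZ^{i,\mm})=\ZZ^i$. The series $\ZZ^{i,\varpi}$ involves no choice of path.

\begin{rem}
In \cite{BD23}, the path in \eqref{eq:L} may be replaced by any path with the same class as $\gamma_i$ in twisted locally finite homology. This does not change the function $L_\Sigma$. Indeed, for generic $s$ a convergent integral \eqref{eq:L} is the pairing of that class with a twisted de Rham class \cite[\S2]{DM86}.
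\end{rem}

\section{Associators acting by homotheties}\label{sec:homotheties}

Let $R$ be a commutative $\Q$-algebra. Let $W_R$ be the free $R[[s_0,\ldots,s_n]]$-module with basis $b_0,\ldots,b_n$, and let $\varepsilon(y)$ be the sum of the coordinates of $y\in W_R$.

\begin{defn}
The letter $e_k$ acts on $W_R$ by
\begin{equation}\label{eq:action}
e_k\,y=s_k\,\big(y-\varepsilon(y)\,b_k\big)\ .
\end{equation}
Each letter raises the order of vanishing in $s$, so this extends to a continuous left action of $A_R$.
\end{defn}

Directly from \eqref{eq:action} we have $e_kb_k=0$ and $\varepsilon(e_ky)=0$. In particular, a series with constant term $1$ preserves $\varepsilon$.

\begin{lem}\label{lem:rows}
For $F\in A_R$ and $0\leq i\leq n$,
$$F\,b_i=F^{\ab}\,b_i-\sum_{j=0}^n s_j\,F_j^{\ab}\,b_j\ .$$
Consequently, for $1\leq i,j\leq n$, the entry $(\FL^\bullet_\Sigma)_{ij}$ is the coefficient of $b_j$ in $\ZZ^{i,\bullet}b_i$.
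\end{lem}

\begin{proof}
On $\ker\varepsilon$ the letter $e_k$ acts as the scalar $s_k$, so any series acts there as its abelianisation. Since $e_jb_i=s_j(b_i-b_j)$ lies in $\ker\varepsilon$,
$$Fb_i=F_\varnothing\,b_i+\sum_{j=0}^nF_j^{\ab}\,s_j\,(b_i-b_j)\ .$$
Now use $F^{\ab}=F_\varnothing+\sum_js_jF_j^{\ab}$.
\end{proof}

The next lemma says that conjugating the letters amounts to a change of frame.

\begin{lem}\label{lem:frame}
Let $\lambda\in R$, and let $G_0,\ldots,G_n\in A_R$ have constant term $1$. Let $\phi$ be a continuous $R$-algebra endomorphism of $A_R$ with $\phi(e_k)=\lambda\,G_ke_kG_k^{-1}$ for all $k$. Define $T\colon W_R\to W_R$ by
$$T\Big(\sum_{l=0}^nf_l(s)\,b_l\Big)=\sum_{l=0}^nf_l(\lambda s)\,G_lb_l\ .$$
Then $T(Fy)=\phi(F)\,T(y)$ for all $F\in A_R$ and $y\in W_R$.
\end{lem}

\begin{proof}
As $G_k$ preserves $\varepsilon$, formula \eqref{eq:action} gives $\phi(e_k)\,y=\lambda s_k\,(y-\varepsilon(y)\,G_kb_k)$. Taking $y=T(b_l)=G_lb_l$, for which $\varepsilon(y)=1$, we get
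$$\phi(e_k)\,T(b_l)=\lambda s_k\,(G_lb_l-G_kb_k)=T(e_kb_l)\ .$$
Both sides of the asserted identity are semilinear in $y$ with respect to $s\mapsto\lambda s$, so it holds for $F=e_k$ and all $y$. It follows for words by induction, and for all $F$ by linearity and continuity.
\end{proof}

\section{Taylor expansion of the Lauricella integrals}\label{sec:periods}

\subsection{A primitive and its local form}

Let $v_1,\ldots,v_n$ be the standard basis of $\C^n$, and put $v_0=0$. We think of $v_k$ as the image of $b_k$ when the coordinate along $b_0$ is dropped.

Let $\widetilde X$ be the universal cover of $\C\setminus\Sigma$, whose points are homotopy classes of paths starting at $a_0$. For $\Real s_0>-1$, define a holomorphic function $P\colon\widetilde X\to\C^n$ by
$$P(x;s)=-\sum_{j=1}^ns_j\,v_j\int_0^xu\,\omega_j\ .$$
Near $0$ the integrands are $O(|x|^{\Real s_0})$, locally uniformly in $s$. Hence $P$ is holomorphic in $s$, and may be differentiated in $s$ under the integral sign. Since $du=u\sum_ks_k\omega_k$, we have for $0\leq i\leq n$
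\begin{equation}\label{eq:key}
d\,(P+u\,v_i)=u\,\sum_{k\neq i}s_k\,(v_i-v_k)\,\omega_k\ .
\end{equation}
The point of this identity is that $\omega_i$ does not occur on the right.

Take a small punctured disc around $\sigma_i$. Let $D_i\subset\widetilde X$ be the component of its preimage which contains the end of $\gamma_i$. For $i=0$, take the component in which the paths begin.

\begin{lem}\label{lem:local}
Let $0\leq i\leq n$. On the domain $\{\Real s_0>-1,\ \Real s_i>-1\}$ the limit
$$L_i(s)=\lim_{x\to\sigma_i}\,(P+u\,v_i)\ ,$$
taken along the path, exists locally uniformly in $s$, and so is holomorphic. On $D_i$ we have
\begin{equation}\label{eq:local}
P=L_i-u\,(v_i+h_i)\ ,
\end{equation}
where $h_i$ is a single-valued holomorphic function of $x$ on the full disc, and $h_i(\sigma_i)=0$. Moreover $L_0=0$. For $i\geq1$, the function $L_i$ is the analytic continuation of the $i$-th row of $L_\Sigma$, and $L_i(0)=v_i$.
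\end{lem}

\begin{proof}
Put $t=x-\sigma_i$. On $D_i$ we have $u=t^{s_i}u_0$, where $u_0$ is holomorphic and nowhere zero on the full disc, and entire in $s$. So the right-hand side of \eqref{eq:key} is
$$t^{s_i}\sum_{m\geq0}c_m(s)\,t^m\,dt\ ,$$
where the series is holomorphic in $(t,s)$. Along the path the argument of $t$ is bounded, so this form is $O(|t|^{\Real s_i})\,|dt|$ locally uniformly in $s$. This proves the first assertion. Integrating term by term,
$$P+u\,v_i=L_i+t^{s_i}\sum_{m\geq0}\frac{c_m(s)\,t^{m+1}}{s_i+m+1}\ ,$$
which is \eqref{eq:local}.

We have $L_0=0$ because $v_0=0$ and $P$ vanishes at the origin. If $i\geq1$ and $\Real s_i>0$, then $u\to0$ at $\sigma_i$, so $L_i=\lim P$ is the $i$-th row of \eqref{eq:L}. Finally, at $s=0$ we have $P=0$ and $u=1$.
\end{proof}

From now on $L_\Sigma$ denotes the continued matrix, with rows $L_1,\ldots,L_n$. It is the identity at $s=0$.

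\subsection{Comparison with the associator}

\begin{proof}[Proof of Theorem \ref{thm:periods}\,$(i)$]
Fix $1\leq i\leq n$. Abelianising \eqref{eq:KZ} shows that $I^{\ab}$ satisfies the same differential equation as the Taylor series of $u$ in $s$, with the same behaviour at $x=0$. So the two are equal. For $j\geq1$, \eqref{eq:KZ} also gives $dI_j=I\,\omega_j$ and $I_j\to0$ as $x\to0$. Hence $I_j^{\ab}$ is the Taylor series of $\int_0^xu\,\omega_j$. By Lemma \ref{lem:rows}, the coordinates of $I(x)\,b_i$ along $b_1,\ldots,b_n$ therefore form the Taylor series of $P+u\,v_i$.

Now let $x$ tend to $\sigma_i$ along $\gamma_i$. Since $e_ib_i=0$, the exponential in \eqref{eq:Zlimit} fixes $b_i$, and so
$$I(x)\,b_i\longrightarrow\ZZ^i\,b_i$$
coefficient by coefficient. On the other hand, $P+u\,v_i\to L_i$ uniformly for $s$ near $0$, by Lemma \ref{lem:local}. By Cauchy's formula, the Taylor coefficients converge to those of $L_i$. Thus the Taylor series of $L_i$ consists of the coordinates of $\ZZ^ib_i$ along $b_1,\ldots,b_n$. By Lemma \ref{lem:rows}, this is the $i$-th row of $\per(\FL_\Sigma^\mm)$.
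\end{proof}

\section{The motivic coaction}\label{sec:coaction}

Take $R=\Pe^\mm\otimes\Pe^\varpi$, and regard $\Pe^\mm$ and $\Pe^\varpi$ as subrings of $R$. The inclusion of $\Pe^\varpi$ is a point $g\in G(R)$. It acts on $\varpi(\Q(-1))\otimes R$ by $\lambda=1\otimes\Lef^\varpi$. In this section $\Delta$ acts on the coefficients of a series and fixes its variables.

\subsection{Ihara's formula}

The following formula is well known; see \cite[\S5]{DG05} and \cite[\S8]{BD23}. We include the proof. Put $\ZZ^{0,\varpi}=1$.

\begin{lem}\label{lem:ihara}
There is a continuous $R$-algebra endomorphism $\phi$ of $A_R$ such that, for $0\leq k\leq n$ and $1\leq i\leq n$,
$$\phi(e_k)=\lambda\,\ZZ^{k,\varpi}\,e_k\,(\ZZ^{k,\varpi})^{-1}\qquad\hbox{and}\qquad\Delta\ZZ^{i,\mm}=\phi(\ZZ^{i,\mm})\,\ZZ^{i,\varpi}\ .$$
\end{lem}

\begin{proof}
Let $g_{kl}\colon A_R\to A_R$ be the transpose of the action of $g$ on $\varpi(\Or_{kl})\otimes R$. It is a continuous $R$-linear bijection. By (T1) and (T2) respectively,
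$$g_{0i}(1)=\ZZ^{i,\varpi}\qquad\hbox{and}\qquad g_{0i}(\ZZ^{i,\mm})=\Delta\ZZ^{i,\mm}\ .$$
Since $g$ commutes with morphisms of $\MT(K)$, properties (G2) and (G3) give
$$g_{km}(FF')=g_{kl}(F)\,g_{lm}(F')\qquad\hbox{and}\qquad g_{kk}(e_k)=\lambda\,e_k\ .$$
Hence $\phi=g_{00}$ is an algebra automorphism, and $g_{0k}(F)=\phi(F)\,\ZZ^{k,\varpi}$ for all $F$ and $k$. Taking $F=\ZZ^{i,\mm}$ gives the second formula. Applying $g_{0k}$ to $e_k\cdot1=1\cdot e_k$ gives $\phi(e_k)\,\ZZ^{k,\varpi}=\ZZ^{k,\varpi}\,\lambda e_k$, which is the first.
\end{proof}

\subsection{Coaction on the centres}

\begin{proof}[Proof of Theorem \ref{thm:coaction}]
Apply Lemma \ref{lem:frame} with $G_k=\ZZ^{k,\varpi}$. By Lemma \ref{lem:ihara},
$$\Delta(\ZZ^{i,\mm}b_i)=\phi(\ZZ^{i,\mm})\,\ZZ^{i,\varpi}b_i=\phi(\ZZ^{i,\mm})\,T(b_i)=T(\ZZ^{i,\mm}b_i)\ .$$
Take the coefficient of $b_j$, for $j\geq1$, using Lemma \ref{lem:rows}. The term $l=0$ in the definition of $T$ contributes nothing, because $G_0b_0=b_0$. We obtain
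\begin{equation}\label{eq:coaction}
\Delta(\FL^\mm_\Sigma)_{ij}(s)=\sum_{l=1}^n(\FL^\mm_\Sigma)_{il}(\lambda s)\;(\FL^\varpi_\Sigma)_{lj}(s)\qquad\hbox{in }R[[s_0,\ldots,s_n]]\ .
\end{equation}
Replacing $s$ by $\lambda^{-1}s$ gives the theorem.
\end{proof}

\section{Single-valued periods and the double copy identity}\label{sec:sv}

Neither $\FL^\varpi_\Sigma$ nor $L_\Sigma^{\sv}$ depends on the paths, so in this section we may choose them as we please. Let $\ell_0$ be a small loop around $0$. For $i\geq1$, let $\ell_i$ be the loop which follows $\gamma_i$, goes once around $\sigma_i$, and comes back. We choose the $\gamma_i$ so that $\ell_0,\ldots,\ell_n$ generate the fundamental group of $\C\setminus\Sigma$. For instance, take simple arcs which share a short initial segment and are otherwise disjoint.

\subsection{The single-valued image of the formal matrix}

Near $s=0$, define the holomorphic matrix
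$$M(s)=\overline{L_\Sigma(-\overline s)}^{\,-1}\,L_\Sigma(s)\ .$$

\begin{lem}\label{lem:M}
The Taylor series of $M$ at $s=0$ is $\sv(\FL_\Sigma^\varpi)$.
\end{lem}

\begin{proof}
Apply the homomorphism $\mu$ of (T3) to the coefficients of \eqref{eq:coaction}. We have $\mu\circ\Delta=\per$ and $\mu(\lambda)=-1$. By Theorem \ref{thm:periods}\,$(i)$, the result is the identity of Taylor series
$$L_\Sigma(s)=\overline{L_\Sigma(-\overline s)}\ \,\sv(\FL_\Sigma^\varpi)(s)\ .\qedhere$$
\end{proof}

\subsection{The plane integral}

\begin{prop}\label{prop:doublecopy}
If $s\in\mathcal D$ is real and $L_\Sigma(-s)$ is invertible, then $L_\Sigma^{\sv}(s)=\overline{L_\Sigma(-s)}^{\,-1}L_\Sigma(s)$.
\end{prop}

\begin{proof}
Write $M=\overline{L_\Sigma(-s)}^{\,-1}L_\Sigma(s)$. Let $P^-$, $L_k^-$, $h_k^-$ be the objects of \S\ref{sec:periods} with $s$ replaced by $-s$. They are defined because $0<s_k<1/2$, and this replacement turns $u$ into $u^{-1}$. Consider the real-analytic function
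$$f=\overline u\;\big(P-\overline{P^-}\,M\big)\ \colon\ \widetilde X\longrightarrow\C^n\ .$$

\emph{The function $f$ is single-valued.} By the definition of $M$ we have $L_k=\overline{L_k^-}\,M$ for $1\leq k\leq n$. This also holds for $k=0$, where both sides vanish. So when \eqref{eq:local} is substituted for $P$ and $P^-$, the constant terms cancel, and on $D_k$ we are left with
\begin{equation}\label{eq:f}
f=\big(v_k+\overline{h_k^-}\big)\,M-|u|^2\,(v_k+h_k)\ .
\end{equation}
As $s$ is real, $|u|^2=|z|^{2s_0}\prod_{l\geq1}|1-z\sigma_l^{-1}|^{2s_l}$ is single-valued. Hence $f$ is invariant under the deck transformation $\ell_k$ on $D_k$, and therefore on all of $\widetilde X$ by analyticity. The $\ell_k$ generate the deck group, so $f$ descends to $\C\setminus\Sigma$. Since $s_k>0$, formula \eqref{eq:f} also shows that $f$ extends continuously to $\C$, with
$$f(\sigma_k)=v_kM\ ,\qquad\hbox{and in particular }\ f(0)=0\ .$$

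\emph{Growth at infinity.} Put $S=s_0+\cdots+s_n$, so that $0<S<1/2$. Cut the outside of a large disc along a ray, and work on one sheet above it. There $u^{\pm1}=O(|z|^S)$ and $\omega_j=O(|z|^{-1})\,dz$. Integrating along rays shows that $P$ and $P^-$ are $O(|z|^S)$. Thus $f=O(|z|^{2S})=o(|z|)$.

\emph{Stokes' theorem.} Fix $1\leq i\leq n$ and put $\eta=\overline{\omega_i}-\overline{\omega_0}$. This is a closed form of type $(0,1)$, and it is $O(|z|^{-2})\,d\overline z$ at infinity. The functions $\overline u$ and $\overline{P^-}$ are antiholomorphic, so $\partial f=\overline u\,dP$, and
$$d(f\eta)=\partial f\wedge\eta=\sum_{j=1}^ns_j\,v_j\,|u|^2\,\eta\wedge\omega_j\ .$$
The integral of this form over $\C$ converges absolutely, and equals $2\pi\ii$ times the $i$-th row of $L_\Sigma^{\sv}$. By Stokes' theorem it also equals
$$\lim_{r\to\infty}\oint_{|z|=r}f\eta\ -\ \sum_{k=0}^n\ \lim_{\rho\to0}\oint_{|z-\sigma_k|=\rho}f\eta\ ,$$
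with all circles oriented counterclockwise. The first limit is zero because $f=o(|z|)$. The function $f$ is continuous, and $\overline{\omega_k}$ has integral $-2\pi\ii$ around $\sigma_k$. So the remaining terms add up to
$$2\pi\ii\,\big(f(\sigma_i)-f(0)\big)=2\pi\ii\,v_iM\ ,$$
which is $2\pi\ii$ times the $i$-th row of $M$.
\end{proof}

\subsection{Comparison of the two matrices}

\begin{proof}[Proof of Theorem \ref{thm:periods}\,$(ii)$]
Let $B$ be a ball centred at $s=0$ on which $L_\Sigma$ is holomorphic and invertible. Both $L_\Sigma^{\sv}$ and $M$ are holomorphic on the convex open set $B\cap\mathcal D$. By Proposition \ref{prop:doublecopy} they agree at its real points, which form a non-empty open subset of $\R^{n+1}$. Hence they agree on all of $B\cap\mathcal D$. So $M$ is the holomorphic continuation of $L_\Sigma^{\sv}$ to $B$, and its Taylor series is $\sv(\FL_\Sigma^\varpi)$ by Lemma \ref{lem:M}.
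\end{proof}

\end{document}
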